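\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\NT}{\mathit{NT}}
\newcommand{\ENT}{\mathit{ENT}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\title{On Termination of Integer Loops with Convex Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
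\maketitle

\begin{abstract}
We study the termination of loops of the form
\[
\bs x\gets\bs u\,;\ \textit{while }\bs x\in P\textit{ do }\bs x\gets A\bs x+\bs a\,,
\]
where $A$ is any integer matrix, $\bs a$ is an integer vector, and the guard $P$ is any convex semi-algebraic set. We show that it is decidable whether such a loop terminates for all initial integer vectors $\bs u$. Decidability was previously known for polyhedral guards, and it fails if either convexity or determinism is dropped. The procedure runs in exponential time, and in polynomial time in every fixed dimension. For guards with boundedly many quantifier alternations, non-termination is moreover polynomial-time equivalent to the existence of an integer point in a convex semi-algebraic set. The proofs combine P\'olya's theorem on positive polynomials with the geometry of numbers and real algebraic geometry.
\end{abstract}

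\section{Introduction}

Loops whose body is a single affine assignment are a basic test case for automated termination analysis. This paper concerns programs of the form
\[
\mathsf{P1:}\quad \bs x\gets\bs u\,;\ \textit{while }\bs x\in P\textit{ do }\bs x\gets A\bs x+\bs a\,,
\]
where $\bs x$ is a vector of $d$ variables and $P\subseteq\RR^d$. Such a program \emph{terminates on} a set if it halts for every initial vector $\bs u$ in that set.

When $P$ is a polyhedron, given by a conjunction of linear inequalities, termination is decidable on $\RR^d$ by work of Tiwari~\cite{Tiw04} and on $\QQ^d$ by work of Braverman~\cite{Bra06}. For integer $A$ and $\bs a$, Ouaknine, Sousa Pinto, and Worrell~\cite{OSW15} decided termination on $\ZZ^d$ in exponential space if $A$ is diagonalisable, and in polynomial space if $d\leq4$. Hosseini, Ouaknine, and Worrell~\cite{HOW19} later proved decidability for every $A$.

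Both procedures for the integers end by calling the algorithm of Khachiyan and Porkolab~\cite{KP00}, which tests whether a convex semi-algebraic set contains an integer point. That algorithm can itself be read as a termination test, for loops with an arbitrary convex semi-algebraic guard and the identity as update. Thus one result allows any update but only linear guards, while the other allows curved guards but no dynamics.

Our main result is the common generalisation: termination on $\ZZ^d$ is decidable for every integer affine update and every convex semi-algebraic guard. This covers convex polynomial inequalities, second-order cone constraints, and linear matrix inequalities, whether strict or not. The procedure takes exponential time, and polynomial time in any fixed dimension, so it also improves both bounds of~\cite{OSW15}. It extends to rational updates, to mixed integer and real variables, and, as a decidability result, to all deterministic convex semi-algebraic transition relations.

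The methods of~\cite{OSW15,HOW19} analyse the guard one linear inequality at a time. They rely on the fact that an orbit which eventually satisfies each of finitely many inequalities eventually satisfies all of them. This fails for curved guards. Take
\[
P=\{(x,y): x\geq1,\ y\geq x^2\}\,.
\]
With the update $(x,y)\gets(2x,3y)$ the loop always terminates, yet the orbit of $(1,1)$ eventually stays in any given polyhedron that contains $P$. With the update $(x,y)\gets(2x,4y)$ the loop runs forever from $(1,1)$, yet it always terminates if $P$ is replaced by a polyhedron contained in $P$, since $x$ is bounded on such a polyhedron. Polyhedral approximation therefore fails from both sides.

We instead work in the algebra generated by the update matrix. There we construct an integer polynomial $p$, independent of the guard, with the following property. If an orbit eventually stays in a convex set, then combining its points with the coefficients of $p$ gives an orbit that eventually stays in the set for a reason expressible in the theory of the reals.

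We do not identify a standard complexity class for which the problem is complete. We do show that, for guards with bounded quantifier alternation, it has the same complexity as the loop-free problem of Khachiyan and Porkolab.

\subsection{Related Work}

The closest work is~\cite{HOW19}, from which we take two ideas. One is to move from an orbit to the relative interior of its convex hull. The other is to find an integer point there by combining the flatness theorem with the unboundedness of integer recurrence sequences. For a linear inequality, any point of that relative interior will do. We need a margin that is uniform over all supporting half-spaces of the guard, and we obtain it from P\'olya's theorem. The plan of reducing termination to integer feasibility of a convex witness set, and the use of multiplicative relations for this purpose, are from~\cite{OSW15}. The special role of positive eigenvalues goes back to~\cite{Tiw04}. Frohn and Giesl~\cite{FG19} treated triangular integer loops with linear guards; see~\cite{BGOW26} for a survey.

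For polynomial guards without convexity, Xia and Zhang~\cite{XZ10} showed that termination on $\ZZ^d$ is undecidable. Indeed, with the identity as update, the problem contains Hilbert's tenth problem. Almagor, Chistikov, Ouaknine, and Worrell~\cite{ACOW18} certify non-termination from a given point by enclosing the orbit in a \emph{trajectory cone}. Our witness set is modelled on these cones. Such certificates need not exist for a given non-terminating point. Our result says, in effect, that for a convex guard one exists for some integer point whenever any integer point is non-terminating. The elementary sign analysis in Lemma~\ref{lem:sign} is of the kind used in~\cite{ACOW18,FHG20}.

Another generalisation keeps the constraints linear but makes the body non-deterministic. Termination of these linear-constraint loops was recently shown to be decidable over the reals~\cite{KOW26a} and the rationals~\cite{WT26,ZZG26}, and undecidable over the integers~\cite{KOW26b,ZZG26}. Termination of $\mathsf{P1}$ from a single initial vector is a different problem, which already for one linear inequality subsumes the Positivity Problem for linear recurrence sequences~\cite{OW14}.

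\section{Overview of Main Results}
\label{sec:overview}

A set is \emph{semi-algebraic} if it is defined by a Boolean combination of polynomial inequalities with integer coefficients. Unless stated otherwise, the guard is given by such a formula. Polynomials are written as sums of monomials, with coefficients in binary and exponents in unary. We write $\sigma>d$ for the size of the input. Only the set $P$ is required to be convex, and it need be neither open nor closed. By Theorem~\ref{thm:qe}, convexity can be checked within the time bound below.

\begin{theorem}
\label{thm:main}
Termination on $\ZZ^d$ of loops $\mathsf{P1}$, with $A\in\ZZ^{d\times d}$, $\bs a\in\ZZ^d$, and $P$ convex and semi-algebraic, is decidable in time $\sigma^{\poly(d)}$. In particular, it is decidable in exponential time, and in polynomial time for each fixed $d$.
\end{theorem}

The same method handles rational updates and other domains.

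\begin{theorem}
\label{thm:domains}
Let $\mathbb{D}$ be $\QQ^d$ or $\ZZ^k\times\RR^{d-k}$, where $1\leq k\leq d$. For loops $\mathsf{P1}$ with $A$ and $\bs a$ rational and $P$ convex and semi-algebraic, it is decidable in time $\sigma^{\poly(d)}$ whether there is an infinite run all of whose states lie in $\mathbb{D}$.
\end{theorem}

\begin{corollary}
\label{cor:relation}
Let $\Theta\subseteq\RR^d\times\RR^d$ be a convex semi-algebraic relation under which each $\bs x\in\RR^d$ has at most one successor. It is decidable whether there is an infinite sequence $\bs x_0,\bs x_1,\ldots$ in $\ZZ^d$ with $(\bs x_n,\bs x_{n+1})\in\Theta$ for all $n$.
\end{corollary}

By the undecidability results cited above, neither convexity nor determinism can be removed from the corollary.

Our last result compares termination with its loop-free special case. Consider convex sets given by prenex formulas over the reals with at most $\omega$ quantifier blocks. Let $\textsc{Feas}_\omega$ ask whether such a set contains an integer point. Let $\textsc{NonTerm}_\omega$ ask whether a loop $\mathsf{P1}$ with an integer update and such a guard fails to terminate on $\ZZ^d$.

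\begin{theorem}
\label{thm:equiv}
There is a constant $c$ such that, for each fixed $\omega$, there are polynomial-time many-one reductions from $\textsc{Feas}_\omega$ to $\textsc{NonTerm}_\omega$ and from $\textsc{NonTerm}_\omega$ to $\textsc{Feas}_{\omega+c}$.
\end{theorem}

Theorem~\ref{thm:equiv} is proved in Section~\ref{sec:complexity}. In this section we derive the other statements from a single proposition. The results that we quote are stated in the Appendix.

Write $f(\bs x)=A\bs x+\bs a$. As in~\cite{Bra06,OSW15}, the \emph{non-terminating} and \emph{eventually non-terminating} points are
\begin{align*}
\NT&=\{\bs u\in\RR^d: f^n(\bs u)\in P\text{ for all }n\in\NN\}\,,\\
\ENT&=\{\bs u\in\RR^d: f^n(\bs u)\in P\text{ for all sufficiently large }n\}\,.
\end{align*}
An \emph{invariant coset} is a translate $\Gamma$ of an additive subgroup of $\RR^d$ such that $f(\Gamma)\subseteq\Gamma$. It is closed under integer linear combinations whose coefficients sum to $1$. By invariance, it meets $\NT$ if and only if it meets $\ENT$.

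We call $W\subseteq\RR^d$ an \emph{inner witness set} if:
\begin{itemize}
\item[(i)] $W$ is convex and semi-algebraic;
\item[(ii)] $W\subseteq\ENT\subseteq\overline W$;
\item[(iii)] every invariant coset that meets $\ENT$ also meets $W$.
\end{itemize}
The witness sets of~\cite{OSW15} agree with $\ENT$ on all algebraic points. Computing such sets for arbitrary matrices would decide the Ultimate Positivity Problem~\cite{OW14}. Property~(iii) asks for less, and suffices for termination.

\begin{proposition}
\label{prop:main}
Given a loop $\mathsf{P1}$ with $A$ and $\bs a$ rational and $P$ convex and semi-algebraic, a quantifier-free formula defining an inner witness set can be computed in time $\sigma^{\poly(d)}$.
\end{proposition}

In particular, the closure of $\ENT$ is effectively semi-algebraic for all such loops.

From now on we identify $\bs x\in\RR^d$ with $(\bs x,1)\in\RR^{d+1}$. Subsets of $\RR^d$ then lie in an affine hyperplane, on which $f$ acts by the matrix
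\[
M=\begin{pmatrix}A&\bs a\\0&1\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be given by Proposition~\ref{prop:main}. Since $\ZZ^d$ is an invariant coset, it meets $\NT$ if and only if it meets $W$. The latter is decided by Theorem~\ref{thm:kp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
The set $\QQ^d$ is an invariant coset. It meets $W$ if and only if the convex cone $\{t\bs v:\bs v\in W,\ t>0\}\subseteq\RR^{d+1}$ has an integer point. Theorems~\ref{thm:qe} and~\ref{thm:kp} decide this.

For $\mathbb{D}=\ZZ^k\times\RR^{d-k}$, let $\pi$ be the projection onto the first $k$ coordinates, and put
\[
\Gamma=\{\bs u\in\RR^d:\pi M^n\bs u\in\ZZ^k\text{ for all }n\in\NN\}\,.
\]
This set is empty or an invariant coset, so the required run exists if and only if $\Gamma$ meets $W$. Factor the characteristic polynomial of $M$ into monic irreducibles over $\QQ$, which takes polynomial time~\cite{LLL82}. Let $\psi$ be the product, with multiplicities, of the factors that lie in $\ZZ[X]$. We claim that $\bs u\in\Gamma$ if and only if
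\begin{equation}
\label{eq:gamma}
\pi M^n\bs u\in\ZZ^k\quad\text{and}\quad\pi M^n\psi(M)\bs u=0\qquad(0\leq n\leq d)\,.
\end{equation}

If \eqref{eq:gamma} holds, its second condition extends to all $n$ by the Cayley--Hamilton theorem. The sequence $\pi M^n\bs u$ then satisfies a monic integer recurrence of order at most $d+1$ with integer initial values, so $\bs u\in\Gamma$.

Conversely, let $\bs u\in\Gamma$. The shifts of the sequence $\pi M^n\bs u$ generate a group, which embeds in $\ZZ^{k(d+1)}$ by taking the first $d+1$ terms. The shift therefore acts on this group by an integer matrix, so a monic integer polynomial annihilates the sequence. Its greatest common divisor with the characteristic polynomial of $M$ also annihilates the sequence, and divides $\psi$ by Gauss's lemma. This proves the claim.

It follows that $\Gamma$ meets $W$ if and only if the convex set
\[
\{(\pi\bs v,\pi M\bs v,\ldots,\pi M^d\bs v):\bs v\in W,\ \pi M^n\psi(M)\bs v=0\text{ for }0\leq n\leq d\}
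\]
has an integer point. Again Theorems~\ref{thm:qe} and~\ref{thm:kp} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relation}]
We may assume $\Theta\neq\emptyset$. The affine hull of $\Theta$ has no direction $(0,\bs w)$ with $\bs w\neq0$, since moving a relative interior point in that direction would give a second successor. Compute linear equations for this hull, with real algebraic coefficients. Expanding the coefficients in a $\QQ$-basis of the field that they generate gives a rational affine subspace $V$ of the hull with the same rational points.

If $V$ is empty, there are no integer transitions. Otherwise $V$ is the graph of a partial affine map, which we extend to a rational affine map $f$ on $\RR^d$. The integer runs of $\Theta$ are exactly the integer runs of the loop with update $f$ and convex guard $\{\bs x:(\bs x,f(\bs x))\in\Theta\}$. Now use Theorem~\ref{thm:domains} with $k=d$.
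\end{proof}

We make one simplification before proving Proposition~\ref{prop:main}. Let $L$ be the least common multiple of the orders of the roots of unity among the eigenvalues of $M$, and consider
\[
\mathsf{P2:}\quad \bs x\gets\bs u\,;\ \textit{while }\bigwedge_{i=0}^{L-1}f^i(\bs x)\in P\textit{ do }\bs x\gets f^L(\bs x)\,.
\]
This loop has a convex semi-algebraic guard and the same set $\ENT$ as $\mathsf{P1}$. Every coset invariant under $f$ is invariant under $f^L$. Hence an inner witness set for $\mathsf{P2}$ is one for $\mathsf{P1}$. In Sections~\ref{sec:rot} and~\ref{sec:alg} we may therefore assume:
\begin{equation}
\label{eq:star}
\text{the only root of unity among the eigenvalues of $M$ is $1$.}
\end{equation}

The proof has three steps. First we split the update into a rotation and a map with positive eigenvalues, and let $W$ consist of the points that remain eventually non-terminating however the rotation is chosen at each time. Next we find an open convex set of polynomials in $M$, each of which maps $\ENT$ into $W$. Finally we show that this set contains a polynomial with integer coefficients.

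\section{The Group of Rotations}
\label{sec:rot}

Let $\lambda_1,\ldots,\lambda_s$ be the distinct non-zero eigenvalues of $M$; one of them is $1$. Write $\rho_j=|\lambda_j|$ and $\gamma_j=\lambda_j/\rho_j$. Let $E_j$ be the projection onto the generalised eigenspace of $\lambda_j$ along the other generalised eigenspaces. Each $E_j$ is a complex polynomial in $M$. Put
\[
\Pi=E_1+\cdots+E_s\,,\qquad \tM=M\Pi\,,\qquad \cA=\{p(M)\Pi:p\in\RR[X]\}\,.
\]
Then $\cA$ is a commutative real algebra with identity $\Pi$. Powers, inverses, and polynomials of its elements are taken in $\cA$; thus $\tM^0=\Pi$. Note that $\tM^n=M^n$ for $n>d$.

Write the minimal polynomial of $M$ as $X^e\chi(X)$ with $\chi(0)\neq0$. The map $p\mapsto p(\tM)$ identifies $\RR[X]/(\chi)$ with $\cA$, and $\tM$ is invertible in $\cA$. The row vector $(0,\ldots,0,1)$ is fixed by $M$, so it annihilates the generalised eigenspaces of all eigenvalues other than $1$. Consequently the last row of $p(\tM)$ is $(0,\ldots,0,p(1))$. Define
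\[
H=\{p(\tM):p(1)=1\}\,,\qquad H_0=\{p(\tM):p(1)=0\}\,.
\]
The set $H=\Pi+H_0$ is an affine hyperplane of $\cA$ that does not contain $0$. It is closed under products, and under inverses where they exist. Its elements act as affine maps on $\RR^d$. Openness and interiors of subsets of $H$ are always relative to $H$.

The matrix $R=\sum_j\gamma_jE_j$ is real, is a polynomial in $M$, and belongs to $H$. With $S=R^{-1}\tM\in H$ we obtain the commuting factorisation $\tM=RS$. Let $G$ be the closure of $\{R^n:n\in\NN\}$. By Kronecker's theorem (Theorem~\ref{thm:kron}),
\[
G=\Big\{\sum_jz_jE_j:\bs z\in T(\bs\gamma)\Big\}\,,
\]
where, writing $\bs z^{\bs b}=z_1^{b_1}\cdots z_s^{b_s}$,
\[
T(\bs\gamma)=\{\bs z\in\mathbb{C}^s:|z_j|=1\text{ for all }j,\text{ and }\bs z^{\bs b}=1\text{ for all }\bs b\in\ZZ^s\text{ with }\bs\gamma^{\bs b}=1\}\,.
\]
Thus $G\subseteq H$ is a compact group. Every tail of the sequence $R^n$ is dense in $G$, being a translate of the whole sequence. If $\lambda_j$ is a positive real number, then $z_j=1$ for all $\bs z\in T(\bs\gamma)$.

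Finally, define the matrix
\[
\Psi(\bs z,t,\bs r)=\sum_{j=1}^sz_jr_j\sum_{k=0}^d\binom tk(\lambda_j^{-1}M-I)^kE_j\,,
\]
whose entries are polynomials in $\bs z,t,\bs r$ with algebraic coefficients. We have $SE_j=\rho_j\lambda_j^{-1}ME_j$ and $(\lambda_j^{-1}M-I)^{d+1}E_j=0$. So for $g=\sum_jz_jE_j$ and $\bs\rho^n=(\rho_1^n,\ldots,\rho_s^n)$, the binomial theorem gives
\begin{equation}
\label{eq:closed}
S^ng=\Psi(\bs z,n,\bs\rho^n)\qquad(n\in\NN)\,.
\end{equation}

\section{Algorithm for Universal Termination}
\label{sec:alg}

The goal of this section is to show that
\begin{equation}
\label{eq:W}
W=\{\bs v\in\RR^d:\exists n_0\ \forall n\geq n_0\ \forall g\in G,\ S^ng\bs v\in P\}
\end{equation}
is an inner witness set. It is convex because $P$ is. Choosing $g=R^n$ shows that $W\subseteq\ENT$. We prove property~(iii) in Sections~\ref{sec:avg} and~\ref{sec:int}, using nothing about $P$ except convexity.

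\subsection{Averaging along an Orbit}
\label{sec:avg}

Let $K=\conv\{\tM^n:n\in\NN\}\subseteq H$. If $\bs u\in\ENT$, there is $n_0$ such that $\tM^n\bs u\in P$ for all $n\geq n_0$. By convexity of $P$,
\begin{equation}
\label{eq:hull}
\tM^nh\bs u\in P\qquad\text{for all $n\geq n_0$ and all $h\in K$}\,.
\end{equation}
Here $n_0$ does not depend on $h$. We first find an average that cancels all rotation and leaves room for perturbation.

\begin{lemma}
\label{lem:Q}
There is $Q\in\inter K$ such that $gQ=Q$ for all $g\in G$.
\end{lemma}
\begin{proof}
Let $\chi_-$ be obtained from $\chi$ by deleting all factors $X-\lambda_j$ with $\lambda_j$ positive real. It is a monic real polynomial with no root in $[0,\infty)$. By P\'olya's theorem (Theorem~\ref{thm:polya}), it has a multiple $q=\sum_{i=0}^Nq_iX^i$ with $N\geq\deg\chi$ and all $q_i>0$. Scale $q$ so that $q(1)=1$, and put $Q=q(\tM)$.

The points $\tM^0,\ldots,\tM^N$ affinely span $H$, and $Q$ is a convex combination of them with strictly positive weights. Hence $Q\in\inter K$. Since $\chi_-$ divides $q$, we have $QE_j=0$ unless $\lambda_j$ is positive real. For $g=\sum_jz_jE_j\in G$ it follows that $gQ=\sum_jz_jQE_j=\sum_jQE_j=Q$.
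\end{proof}

Now define
\[
U=\{h\in H:gh\in\inter K\text{ for all }g\in G\}\,.
\]

\begin{lemma}
\label{lem:U}
The set $U$ is non-empty, open, and convex, and $\tM U\subseteq U$. Moreover, $h\bs u\in W$ for all $h\in U$ and $\bs u\in\ENT$.
\end{lemma}
\begin{proof}
The set $U$ contains $Q$. It is convex because $\inter K$ is, and open because $G$ is compact. Multiplication by $\tM$ is an affine bijection of $H$ that maps $K$ into $K$, and hence $\inter K$ into $\inter K$. It commutes with $G$, so it maps $U$ into $U$.

For the last claim, let $n_0$ be as in \eqref{eq:hull}. For every $g\in G$ and $n\geq n_0$ we have $R^{-n}gh\in K$, and therefore
\[
S^ng\,h\bs u=\tM^n(R^{-n}gh)\bs u\in P\,.\qedhere
\]
\end{proof}

\subsection{Averaging with Integer Weights}
\label{sec:int}

The operator $Q$ need not preserve integrality, or even rationality. The next proposition supplies an element of $U$ that does. Its coefficients are allowed to be negative.

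\begin{proposition}
\label{prop:integer}
There is $p\in\ZZ[X]$ with $p(1)=1$ and $p(\tM)\in U$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the additive group generated by the elements $\tM^n-\Pi$, $n\in\NN$. It spans $H_0$, and $\Pi+\Delta$ is the set of all $p(\tM)$ with $p\in\ZZ[X]$ and $p(1)=1$. Suppose, for a contradiction, that $U-\Pi$ is disjoint from $\Delta$. Being open in $H_0$, it is then disjoint from $\overline\Delta$.

By Theorem~\ref{thm:closed}, $\overline\Delta$ contains a linear subspace $F$ such that $\overline\Delta/F$ is a lattice of full rank in $H_0/F$. The image of $U-\Pi$ in $H_0/F$ is non-empty, open, and convex. It misses this lattice, because $\overline\Delta+F=\overline\Delta$. In particular $H_0/F\neq0$. The flatness theorem (Theorem~\ref{thm:flat}) now gives a non-zero linear functional $\varphi$ on $H_0$ that is integer-valued on $\Delta$ and bounded on $U-\Pi$.

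Extend $\varphi$ linearly to $\cA$ by setting $\varphi(\Pi)=0$. Then $\varphi$ is bounded on $U$, and $x_n=\varphi(\tM^n)$ is an integer sequence with $x_0=0$.

Consider the elements $h\in\cA$ for which the sequence $\varphi(\tM^nh)$ is bounded. They form a linear subspace, which contains $U$ because $\tM U\subseteq U$. Since $U$ is a non-empty open subset of $H$, it spans $\cA$. Taking $h=\Pi$, we see that $(x_n)$ is bounded.

The sequence $(x_n)$ satisfies the recurrence with characteristic polynomial $\chi$. As $\chi(0)\neq0$, each block of $\deg\chi$ consecutive terms determines both the next term and the previous one. Only finitely many blocks occur, so $(x_n)$ is periodic, say with period $\ell$. It is thus annihilated by both $\chi$ and $X^\ell-1$, and so by their greatest common divisor, which is $X-1$ by \eqref{eq:star}. Hence $x_n=x_0=0$ for all $n$. The powers of $\tM$ span $\cA$, so $\varphi=0$, a contradiction.
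\end{proof}

\begin{corollary}
Every invariant coset $\Gamma$ that meets $\ENT$ also meets $W$.
\end{corollary}
\begin{proof}
Let $\bs u\in\Gamma\cap\ENT$, and let $p=\sum_ip_iX^i$ be as in Proposition~\ref{prop:integer}. By Lemma~\ref{lem:U}, $\tM^{d+1}p(\tM)$ lies in $U$, and the point
\[
\tM^{d+1}p(\tM)\bs u=\sum_ip_i\,f^{d+1+i}(\bs u)
\]
lies in $W$. It also lies in $\Gamma$, since the $p_i$ are integers with sum $1$.
\end{proof}

The algorithm never computes $p$; it only uses the fact that $p$ exists.

\subsection{Definability and Density of the Witness Set}

\begin{lemma}
\label{lem:sign}
Let $Y\subseteq\RR^d\times\RR\times\RR^s$ be semi-algebraic. For each $\bs v$, the statement $(\bs v,n,\bs\rho^n)\in Y$ is either true for all large $n$ or false for all large $n$. The set of $\bs v$ for which it is eventually true is semi-algebraic.
\end{lemma}
\begin{proof}
Let $p=\sum_{k,\bs e}p_{k,\bs e}(\bs v)\,t^k\bs r^{\bs e}$ be a polynomial in a quantifier-free definition of $Y$. Grouping its terms by the pair $(\bs\rho^{\bs e},k)$ gives
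\[
p(\bs v,n,\bs\rho^n)=\sum_{i=1}^mc_i(\bs v)\,n^{k_i}\beta_i^n\,,
\]
where the $c_i$ are integer polynomials, the $\beta_i$ are positive, and the pairs $(\beta_i,k_i)$ are strictly decreasing in lexicographic order. For large $n$, this sum has the sign of the first non-zero $c_i(\bs v)$, and it vanishes if there is none. So each atom of the definition has an eventual truth value, given by a Boolean combination of sign conditions on the $c_i$. Replace each atom by that combination.
\end{proof}

\begin{proposition}
\label{prop:semi}
The set $W$ is semi-algebraic.
\end{proposition}
\begin{proof}
The group of $\bs b\in\ZZ^s$ with $\bs\gamma^{\bs b}=1$ is finitely generated, so $T(\bs\gamma)$ is semi-algebraic when complex numbers are written as pairs of reals. By quantifier elimination, so is
\begin{equation}
\label{eq:Y}
Y=\{(\bs v,t,\bs r):\forall\bs z\in T(\bs\gamma),\ \Psi(\bs z,t,\bs r)\bs v\in P\}\,.
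\end{equation}
Here membership in $P$ includes being real with last coordinate $1$. By \eqref{eq:closed} and \eqref{eq:W}, $\bs v\in W$ if and only if $(\bs v,n,\bs\rho^n)\in Y$ for all large $n$. Now apply Lemma~\ref{lem:sign}.
\end{proof}

It remains to prove the second inclusion in property~(ii).

\begin{proposition}
If $\bs u\in\ENT$ and $0<\varepsilon<1$, then $(1-\varepsilon)\bs u+\varepsilon Q\bs u\in W$. Hence $\ENT\subseteq\overline W$.
\end{proposition}
\begin{proof}
Let $C$ be the convex set of all $h\in H$ such that $S^nh\bs u\in P$ for all large $n$. By \eqref{eq:closed} with $\bs z=(1,\ldots,1)$ and Lemma~\ref{lem:sign}, $h$ belongs to $C$ as soon as $S^nh\bs u\in P$ for infinitely many $n$.

Give $\cA$ a norm that is invariant under the compact group $G$. Choose $\delta>0$ such that $Q+b\in K$ whenever $b\in H_0$ and $\|b\|<2\delta$. Let $g\in G$, let $b\in H_0$ with $\|b\|<\delta$, and put $h=(1-\varepsilon)g+\varepsilon(Q+b)$. Then
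\[
R^{-n}h=(1-\varepsilon)\Pi+\varepsilon\Big(Q+R^{-n}b+\frac{1-\varepsilon}{\varepsilon}(R^{-n}g-\Pi)\Big)\,.
\]
This lies in $K$ whenever $R^n$ is close enough to $g$, which happens for infinitely many $n$. For all large such $n$, \eqref{eq:hull} gives $S^nh\bs u=\tM^n(R^{-n}h)\bs u\in P$. Thus $h\in C$.

We have shown that the compact set $(1-\varepsilon)G+\varepsilon Q$ lies in the interior of $C$. It is therefore contained in the convex hull of finitely many points of $C$. Taking the largest of their thresholds, we get $n_1$ such that
\[
S^ng\big((1-\varepsilon)\bs u+\varepsilon Q\bs u\big)=S^n\big((1-\varepsilon)g+\varepsilon Q\big)\bs u\in P
\]
for all $n\geq n_1$ and all $g\in G$, as required.
\end{proof}

This completes the proof that $W$ is an inner witness set. It is asked in~\cite{OSW15} whether $\ENT$ itself is semi-algebraic. A standard measure and category argument shows that it need not be, even for a diagonalisable matrix and a single linear inequality.

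\begin{example}
Take variables $z\in\mathbb{C}\cong\RR^2$ and $y\in\RR$, the update $(z,y)\gets((3+4i)z,5y)$, and the guard $y-\operatorname{Re}z\geq1$. Write $3+4i=5e^{i\theta}$. The number $e^{i\theta}$ is not an algebraic integer, and hence not a root of unity. Starting from $(e^{i\alpha},1)$, the guard fails at time $n$ exactly when $1-\cos(n\theta+\alpha)<5^{-n}$. This defines an open arc of length $O(5^{-n/2})$ centred at $-n\theta$. The points lying in infinitely many of these arcs form a null set by the Borel--Cantelli lemma, and a dense set by Baire's theorem. No semi-algebraic subset of the circle is both null and dense, so $\ENT$ is not semi-algebraic.
\end{example}

\section{Complexity Analysis}
\label{sec:complexity}

In this section $M_0$ and $P_0$ denote the matrix and guard of the input loop, while $M=M_0^L$ and $P$ denote those of $\mathsf{P2}$.

\subsection{Computing the Witness Set}

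Call a quantity \emph{moderate} if it is at most $\sigma^{\poly(d)}$. A moderate quantity raised to the power $\poly(d)$ is moderate. So a polynomial in $\poly(d)$ variables, with moderate degree and coefficients of moderate bit length, has moderate size. By Theorem~\ref{thm:qe}, formulas of moderate size with $\poly(d)$ variables and one quantifier block can be decided, or made quantifier-free, in moderate time.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We check that the construction in Proposition~\ref{prop:semi} takes moderate time.

\emph{The reduction to $\mathsf{P2}$.} A root of unity of order $\ell$ has degree at least $\sqrt{\ell/2}$. If it is an eigenvalue of $A$, then $\ell\leq2d^2$. Hence $L\leq(2d^2)^d$, and $L$ can be found in polynomial time by trial division by cyclotomic polynomials. The matrices $M_0^i$, $i\leq L$, have entries of moderate bit length.

\emph{The spectral data.} The numbers $\lambda_j$, $\lambda_j^{-1}$, $\rho_j$, and $\gamma_j$ have degree $\poly(d)$ and heights of moderate bit length. In moderate time we compute a defining polynomial and an isolating rational rectangle for each. With $\lambda_0=0$, the projections are the unique solution of
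\begin{equation}
\label{eq:proj}
E_0+E_1+\cdots+E_s=I\,,\qquad (M-\lambda_jI)^{d+1}E_j=0\quad(0\leq j\leq s)\,,
\end{equation}
because $\mathbb{C}^{d+1}$ is the direct sum of the generalised eigenspaces.

\emph{The group $T(\bs\gamma)$.} Masser's theorem (Theorem~\ref{thm:masser}) gives a moderate integer $B$ such that the relations $\bs\gamma^{\bs b}=1$ with $\|\bs b\|_\infty\leq B$ generate all relations. There are moderately many such vectors $\bs b$. Each is tested by an existential sentence of moderate size in $O(d)$ variables. This yields a formula of moderate size for $T(\bs\gamma)$.

\emph{The set $Y$.} Introduce universally quantified variables for $\bs z$, the $\lambda_j$, their inverses, and the entries of the $E_j$, with the descriptions above as premises. The conclusion is the conjunction of the conditions $M_0^i\Psi(\bs z,t,\bs r)\bs v\in P_0$ for $0\leq i<L$. This defines the set \eqref{eq:Y} by a universal formula of moderate size in $O(d^3)$ variables, from which we eliminate the quantifiers.

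\emph{The set $W$.} The resulting formula has moderately many monomials, of moderate degree. To sort them as in Lemma~\ref{lem:sign}, we compare numbers $\bs\rho^{\bs e}$ and $\bs\rho^{\bs e'}$, again by existential sentences of moderate size in $O(d)$ variables. Replacing the atoms increases the size of the formula only polynomially.
\end{proof}

\subsection{Reduction to Convex Integer Feasibility}

If quantifiers are allowed in the output, the exponential steps above can be moved inside the formula.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
For the first reduction, take the identity as update. For the second, we construct in polynomial time a formula with $\omega+O(1)$ quantifier blocks that defines $W$. Sections~\ref{sec:rot} and~\ref{sec:alg} do not depend on how the guard is presented, so $W$ is convex and has an integer point exactly when the loop fails to terminate on $\ZZ^d$.

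Call a formula \emph{short} if it can be constructed in polynomial time and has $O(1)$ quantifier blocks. An integer with polynomially many bits can be represented by a tuple of real variables restricted to $\{0,1\}$, so short formulas can quantify over such integers. Using auxiliary variables for intermediate results, short formulas can evaluate arithmetic circuits of polynomial size. In particular, repeated squaring lets them raise a number or a matrix to a power given by such an integer.

The integers $L$ and $B$ have polynomially many bits and can be computed in polynomial time. For each candidate value of $s\leq d+1$, there are therefore short formulas stating that:
\begin{itemize}
\item[(a)] $M=M_0^L$; the numbers $\lambda_1,\ldots,\lambda_s$ are distinct and non-zero; the matrices $E_1,\ldots,E_s$ are non-zero; \eqref{eq:proj} holds; and $\rho_j=|\lambda_j|$ and $\gamma_j=\lambda_j/\rho_j$;
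\item[(b)] $\bs z\in T(\bs\gamma)$, that is, all $|z_j|=1$, and $\bs\gamma^{\bs b}=1$ implies $\bs z^{\bs b}=1$ for every integer vector $\bs b$ with $\|\bs b\|_\infty\leq B$.
\end{itemize}
Condition (a) is satisfiable only for the correct $s$, and then determines the spectral data up to order. Membership in $P$ is expressed by quantifying universally over the integer $i<L$ in $M_0^i\bs x\in P_0$. Thus $Y$ is defined by a formula of polynomial size with $\omega+O(1)$ blocks, with the spectral data as extra free variables.

By Theorem~\ref{thm:qe}, we can compute in polynomial time an integer $D\geq1$, in binary, that bounds the degrees in some quantifier-free equivalent of this formula. We do not compute that equivalent. Call $\bs w\in\ZZ^s$ \emph{faithful} if
\[
\sign(\bs w\cdot\bs e)=\sign(\bs\rho^{\bs e}-1)\qquad\text{for all $\bs e\in\ZZ^s$ with }\|\bs e\|_\infty\leq D\,.
\]
Consider the linear system that, for these $\bs e$, requires $\bs w\cdot\bs e=0$ when $\bs\rho^{\bs e}=1$ and $\bs w\cdot\bs e\geq1$ when $\bs\rho^{\bs e}>1$. A large multiple of $(\log\rho_1,\ldots,\log\rho_s)$ solves it. Take a basic solution and clear denominators. By Cramer's rule, this gives a faithful vector with $\|\bs w\|_\infty\leq s!\,D^s$, a bound with polynomially many bits. Faithfulness is expressible by a short formula.

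Let $\bs w$ be faithful. Substituting $r_j=t^{(D+1)w_j}$ turns a monomial $t^k\bs r^{\bs e}$ of degree at most $D$ into $t^{k+(D+1)\bs w\cdot\bs e}$. These exponents are ordered exactly as the pairs $(\bs\rho^{\bs e},k)$ are ordered lexicographically, ties included. So, for fixed $\bs v$, a polynomial of degree at most $D$ has the same eventual sign along this curve, as $t\to\infty$, as along the sequence $(n,\bs\rho^n)$. Consequently $\bs v\in W$ if and only if
\begin{equation}
\label{eq:curve}
\exists t_0>0\ \forall t>t_0,\quad\big(\bs v,t,t^{(D+1)w_1},\ldots,t^{(D+1)w_s}\big)\in Y\,.
\end{equation}

The required formula is the disjunction, over $1\leq s\leq d+1$, of the statement that there are data satisfying (a) and a faithful $\bs w$ with $\|\bs w\|_\infty\leq s!\,D^s$ for which \eqref{eq:curve} holds. The disjuncts have the same quantifier pattern, so the prenex form has $\omega+O(1)$ blocks.
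\end{proof}

\section{Conclusion}

We have shown that termination of affine loops over the integers is decidable for every convex semi-algebraic guard, in exponential time and in polynomial time in fixed dimension. Linearity of the guard is thus not needed for decidability, whereas convexity and determinism cannot be dropped.

Whether exponential time is necessary remains open. By Theorem~\ref{thm:equiv}, termination is in \textbf{PSPACE} for every fixed number of quantifier blocks if and only if convex integer feasibility is, so the question is no longer one about loops. Another direction is suggested by Sections~\ref{sec:avg} and~\ref{sec:int}, which apply to arbitrary convex guards. For guards involving exponentials or logarithms, what is missing is an effective test for integer points in the convex set~\eqref{eq:W}.

\section{Appendix}

We collect the published results used above.

\subsection{Polynomials and Algebraic Numbers}

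\begin{theorem}[P\'olya~\cite{Pol28}]
\label{thm:polya}
Let $q\in\RR[X]$ be monic with no root in $[0,\infty)$. For all sufficiently large $k$, the coefficients of $X^0,\ldots,X^{k+\deg q}$ in $(1+X)^kq(X)$ are strictly positive.
\end{theorem}

This is the two-variable case of P\'olya's theorem on forms that are positive on a simplex, applied to the homogenisation of $q$.

\begin{theorem}[Kronecker; see~{\cite[Section 3]{OSW15}}]
\label{thm:kron}
If $\gamma_1,\ldots,\gamma_s$ have modulus $1$, then $\{(\gamma_1^n,\ldots,\gamma_s^n):n\in\NN\}$ is dense in $T(\bs\gamma)$.
\end{theorem}

The height of an algebraic number is the largest absolute value of a coefficient of its primitive minimal polynomial over $\ZZ$.

\begin{theorem}[Masser~\cite{Mas88}; see~{\cite[Section 3]{OSW15}}]
\label{thm:masser}
Let $\gamma_1,\ldots,\gamma_s$ be non-zero algebraic numbers of degree at most $D\geq2$ and height at most $\eta\geq3$. The group $\{\bs b\in\ZZ^s:\bs\gamma^{\bs b}=1\}$ has a basis with entries of absolute value at most $(D\log\eta)^{O(s^2)}$.
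\end{theorem}

\subsection{Geometry of Numbers}

\begin{theorem}[{\cite[Chapter VII, \S1]{Bou}}]
\label{thm:closed}
A closed additive subgroup $\Lambda$ of a finite-dimensional real vector space $V$ contains a linear subspace $F$ such that $\Lambda/F$ is discrete in $V/F$. If $\Lambda$ spans $V$, then $\Lambda/F$ is a lattice of full rank in $V/F$.
\end{theorem}

\begin{theorem}[Khinchine's flatness theorem; see~\cite{BLPS99}]
\label{thm:flat}
Let $\Lambda$ be a lattice of full rank in $\RR^k$, $k\geq1$, and let $C$ be a non-empty open convex set disjoint from $\Lambda$. Then some non-zero linear functional is integer-valued on $\Lambda$ and bounded on $C$.
\end{theorem}

The usual statement is for compact convex bodies, and bounds the width along the functional by a constant $c_k$. To deduce the form above, exhaust $C$ by an increasing sequence of convex bodies that contain a fixed ball. Only finitely many functionals that are integer-valued on $\Lambda$ have width at most $c_k$ on that ball, so one of them serves for all the bodies.

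\subsection{First-Order Theory of Reals}

Formulas are encoded as in Section~\ref{sec:overview}. Their size therefore bounds the number of polynomials, their degrees, and the bit lengths of their coefficients.

\begin{theorem}[Renegar~\cite{Ren92}; Basu, Pollack, and Roy~\cite{BPR96}]
\label{thm:qe}
Fix $\omega$. Given a prenex formula over the reals of size $\tau$, with $k$ variables in total and at most $\omega$ quantifier blocks, an equivalent quantifier-free formula can be computed in time $\tau^{\poly(k)}$. Its size and degrees obey the same bound. In particular, sentences can be decided in this time.
\end{theorem}

\begin{theorem}[Khachiyan and Porkolab~\cite{KP00}]
\label{thm:kp}
Given a quantifier-free formula of size $\tau$ that defines a convex subset of $\RR^k$, one can decide in time $\tau^{\poly(k)}$ whether the set contains an integer point.
\end{theorem}

\end{document}
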